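\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Toric configuration spaces via vertices]{Toric configuration spaces:\\ a proof via vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nabijou attaches to each tropical scaffold a toric stack compactifying the space of point configurations on an algebraic torus, and describes its boundary by configurations on tropical expansions modulo rubber. We give a short, self-contained proof, by following the vertices of the scaffold as the points move. One convexity lemma controls the fan, the flatness and reducedness of the universal family, and the components of its fibres. No results on Chow quotients, semistable reduction or rubber tori are assumed. The identification of the bipermutahedral variety becomes a substitution.
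\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Let $N$ be a lattice of rank $d$ with dual $M$, and put $T=N\otimes\Gm$ and $V=N\otimes\R$. The ground field $k$ is algebraically closed of characteristic zero. A configuration of $n+1$ labelled points, taken modulo translation, can be normalised so that its zeroth point is the identity. Configurations in $T$, $V$ and $N$ therefore form the spaces
\[ T[n]=T^n,\qquad V[n]=V^n,\qquad N[n]=N^n.\]
Write $\pi_1,\ldots,\pi_n\colon V[n]\to V$ for the coordinate projections and set $\pi_0=0$. The maps $p_i=(\Id,\pi_i)$ are sections of the projection $\pi\colon V[n]\times V\to V[n]$.

Following Nabijou \cite{Nab}, we call a complete fan $\Lambda$ on $V[n]\times V$ a \textbf{tropical scaffold} if each subspace $p_i(V[n])$ is a union of its cones. Slicing $\Lambda$ over $p\in V[n]$ gives a polyhedral decomposition $\Lambda_p$ of $V$.

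\subsection{Moduli} We reprove the main theorem of \cite{Nab}, which is Theorem~Y there. The statement below spells out the results which that theorem summarises. Terminology is recalled in Section~\ref{sec: prelim}.

\begin{maintheorem}[Nabijou]\label{thm: main} Let $\Lambda$ be any tropical scaffold.
\begin{enumerate}
\item The projection $\pi$ has a universal weak semistable reduction, that is, a terminal flattening $\Lambda^+\to\Pi_\Lambda$. It is given explicitly by Definition~\ref{def: main}. The toric stack $P_\Lambda$ of $\Pi_\Lambda$ is a proper Deligne--Mumford stack with dense torus $T[n]$.
\item The induced morphism $\Ycal_\Lambda\to P_\Lambda$ is representable, proper and flat, with reduced fibres of pure dimension $d$. The maps $p_i\colon\Pi_\Lambda\to\Lambda^+$ are weakly semistable, and induce sections $x_0,\ldots,x_n$.
\item Let $p$ be relatively interior to $\rho\in\Pi_\Lambda$. The fibre $Y_\rho$ over the distinguished point of the stratum $P_{\Lambda,\rho}$ is the tropical expansion given by $\Lambda_p$. Its strata correspond to the polyhedra of $\Lambda_p$, reversing inclusions. The component $Y_v$ indexed by a vertex $v$ is the toric variety with torus $T_v=T$ whose fan consists of the tangent cones of $\Lambda_p$ at $v$.
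\item The rubber torus $T_\rho$ acts on $Y_\rho$, and on each $Y_v$ it acts through the position map of $v$. Over $P_{\Lambda,\rho}$ the section $x_i$ lies in $T_{v_i}$, where $v_i=\pi_i(p)$, and the sections give an isomorphism
\[ P_{\Lambda,\rho}\cong[(T_{v_1}\times\cdots\times T_{v_n})/T_\rho].\]
\end{enumerate}
\end{maintheorem}

\subsection{Vertices} Each vertex of $\Lambda_p$ moves linearly with $p$, on a certain cone. Let $\rho(p)$ be the intersection of these cones. The proof rests on one observation (Lemma~\ref{lem: min}):
\begin{quote}
\emph{A vertex minimising a linear function on a polyhedron of $\Lambda_p$ continues to minimise it throughout $\rho(p)$.}
\end{quote}
Together with the connectedness of $V$, this shows that the cones $\rho(p)$ form a fan. It also gives a monomial basis for the universal family over its base, from which flatness and reducedness are read off. The rubber torus is a subtorus of the torus of a local model for the family, so its action needs no gluing.

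The vertices also compute $\Pi_\Lambda$ in examples, without recourse to its universal property. In Sections~\ref{sec: one} and \ref{sec: two} we recover in this way the permutahedral and bipermutahedral applications of \cite{Nab}.

\subsection{Earlier proofs}

\subsubsection{Nabijou} The argument in \cite{Nab} imports the terminal flattening from Ascher--Molcho \cite[Theorem~3.9]{AM}, who in turn use the quotient fan of Kapranov--Sturmfels--Zelevinsky \cite{KSZ}. It obtains equidimensionality, reducedness and representability from criteria in \cite{AK,GM}, and the rubber action from Carocci--Nabijou \cite[Theorem~1.8]{CN}. We use none of these results. Our inputs are the definition of a toric stack and textbook facts about polyhedra and toric varieties. Projectivity plays no role.

\subsubsection{Ascher--Molcho and Molcho} The most direct earlier treatment of the flattening known to us is Molcho's \cite[Section~2]{Mol}. There the base is partitioned by combinatorial type, and convexity of the parts is proved by studying the decomposition over a segment. Flatness and reducedness come from Kato's integrality criterion and Tsuji's theory of saturated morphisms. Here the cones are convex by definition, and the monomial basis replaces the theory of monoids. The results of \cite{AM,Mol,CN} do apply in settings more general than Theorem~\ref{thm: main} requires.

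We owe several ideas to these papers. Our lattices are those of \cite{AM}, and our check of terminality is essentially theirs. Both \cite{AM} and \cite{Mol} verify Kato's criterion using a face on which a character is minimal, which is the closest precedent for Proposition~\ref{prop: flat}. Position maps come from \cite{CN}.

\subsubsection{Other sources} Lemma~\ref{lem: min} is a form of a classical principle of linear programming: an optimal basis stays optimal while it stays feasible (see Walkup--Wets \cite{WW}). Graded rings defined by minima over polyhedra are the basis of the work of Altmann--Hausen \cite{AH}. For their class of scaffolds, Di Rocco--Schaffler \cite{DRS} describe the quotient fan through the decompositions $\Lambda_p$, and relate reducedness to lattice points in them.

\section{Scaffolds}\label{sec: scaffolds}

\noindent Fans are finite, and their cones are rational and strictly convex. We write $\spn{\sigma}$ for the span of a cone and $\sigma^\circ$ for its relative interior. Relative interiors commute with linear images, and with finite intersections provided they have a common point. We often use the following fact.
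\begin{equation}\tag{F}\label{eq: F}
\parbox{0.82\textwidth}{If $C$ is a convex subset of a cone, then any face which meets $C^\circ$ contains $C$.}
\end{equation}
See \cite[Theorems~6.5, 6.6 and 18.1]{Roc}.

Fix a scaffold $\Lambda$. The \textbf{slice} of $\lambda\in\Lambda$ at $q\in V[n]$ is $\lambda_q=\{y\in V:(q,y)\in\lambda\}$, and $\Lambda_q$ consists of the nonempty slices. The faces of $\lambda_q$ are the slices of the faces of $\lambda$. Every nonempty $\lambda_q$ has recession cone $\lambda_0$, which contains no line. Hence it has a vertex, and a linear function is bounded below on it if and only if the function lies in $\lambda_0^\vee$. The minimum is then attained at a vertex.

\subsection{Position maps} For a vertex $v$ of $\Lambda_p$, let $\gamma_v\in\Lambda$ be the cone with $(p,v)\in\gamma_v^\circ$. Its slice at $p$ is $\{v\}$, so $\pi$ is injective on $\spn{\gamma_v}$. Thus $\gamma_v$ is the graph over $\pi(\gamma_v)$ of a rational linear map
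\[\varphi_v\colon\spn{\pi(\gamma_v)}\to V,\]
the \textbf{position map} of $v$. By the scaffold condition, $v_i=\pi_i(p)$ is a vertex and $\varphi_{v_i}$ is the restriction of $\pi_i$. Define
\begin{equation}\label{eq: rho}
\rho(p)=\bigcap_{v\text{ vertex of }\Lambda_p}\pi(\gamma_v).
\end{equation}
This is a strictly convex rational cone with $p$ in its relative interior, since the same holds for each $\pi(\gamma_v)\cong\gamma_v$.

If $v$ is a vertex of $\lambda_p$ then $\gamma_v\subseteq\lambda$, so $\varphi_v(q)\in\lambda_q$ for all $q\in\rho(p)$. Consequently $q\in\rho(p)$ if and only if every cone with nonempty slice at $p$ has nonempty slice at $q$. In particular
\begin{equation}\label{eq: transitive}
q\in\rho(p)\ \Longrightarrow\ \rho(q)\subseteq\rho(p).
\end{equation}

\begin{lemma}\label{lem: min} Let $v$ be a vertex of $\lambda_p$ and let $q\in\rho(p)$. Then
\[\lambda_q-\varphi_v(q)\subseteq\R_{\geq0}\,(\lambda_p-v).\]
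Hence a linear function which is minimised on $\lambda_p$ at $v$ is minimised on $\lambda_q$ at $\varphi_v(q)$.
\end{lemma}

\begin{proof} Choose $\epsilon>0$ with $r=p-\epsilon q\in\rho(p)$. For $y\in\lambda_q$ the cone $\lambda$ contains
\[\epsilon\,(q,y)+(r,\varphi_v(r))=\big(p,\ v+\epsilon(y-\varphi_v(q))\big).\qedhere\]
\end{proof}

\subsection{Specialisation} We next show that no new vertices appear within $\rho(p)$.

\begin{lemma}\label{lem: special} Fix $p\in V[n]$ and let $S=\{\lambda\in\Lambda:\lambda_p\neq\emptyset\}$. The cones in $S$ cover $\rho(p)\times V$. Moreover, for every $q\in\rho(p)$:
\begin{enumerate}
\item the vertices of $\Lambda_q$ are exactly the points $\varphi_v(q)$, for $v$ a vertex of $\Lambda_p$;
\item $\rho(q)$ is the face $\tau$ of $\rho(p)$ with $q\in\tau^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $q\in\rho(p)$, and let $\tau$ be the face with $q\in\tau^\circ$. We claim:
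\begin{equation}\tag{$*$}\label{eq: star}
\parbox{0.82\textwidth}{If $\lambda\in S$ and $\mu\in\Lambda$ satisfy $\lambda_q\cap\mu_q\neq\emptyset$, then $\mu$ contains the graph of $\varphi_v|_\tau$ for some vertex $v$ of $\Lambda_p$.}
\end{equation}
Indeed $(\lambda\cap\mu)_q$ is a nonempty face of $\lambda_q$, so it is the set of minimisers of some $m\in\lambda_0^\vee$. Let $v$ be a vertex minimising $m$ on $\lambda_p$. By Lemma~\ref{lem: min} the point $(q,\varphi_v(q))$ lies in the face $\lambda\cap\mu$ of $\lambda$. It is relatively interior to the graph of $\varphi_v|_\tau$, which lies in $\lambda$. Now \eqref{eq: F} gives the claim.

Suppose first that $q\in\rho(p)^\circ$. Then $p\in\tau$, so the conclusion of \eqref{eq: star} forces $\mu\in S$. The closed sets
\[\bigcup_{\lambda\in S}\lambda_q\qquad\text{and}\qquad\bigcup_{\mu\notin S}\mu_q\]
are therefore disjoint. They cover $V$ because $\Lambda$ is complete, and the first is nonempty. As $V$ is connected, the first is all of $V$. So the cones in $S$ cover $\rho(p)^\circ\times V$, and hence its closure.

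For arbitrary $q\in\rho(p)$, it follows that \eqref{eq: star} applies to every $\mu$ with $\mu_q\neq\emptyset$. Take $\mu=\gamma_w$ for a vertex $w$ of $\Lambda_q$. We find that $w=\varphi_v(q)$ for some $v$, and that $\tau\subseteq\pi(\gamma_w)$. Intersecting over $w$ gives $\tau\subseteq\rho(q)$. Conversely, each $\varphi_v(q)$ is a vertex, being the whole slice of $\gamma_v$ at $q$, and $\rho(q)\subseteq\tau$ by \eqref{eq: transitive} and \eqref{eq: F}.
\end{proof}

\section{Moduli}\label{sec: moduli}

\subsection{Preliminaries}\label{sec: prelim} The definitions are those used in \cite[Section~2.1]{Nab}.

\subsubsection{Flattenings} A \textbf{stacky fan} on a lattice $K$ is a fan with finite-index sublattices $L_\sigma\subseteq K\cap\spn\sigma$, such that $L_\tau=L_\sigma\cap\spn\tau$ whenever $\tau$ is a face of $\sigma$. A map of stacky fans is a lattice map sending each pair $(\sigma,L_\sigma)$ into such a pair of the target. It is \textbf{weakly semistable} if it sends each pair onto such a pair.

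A \textbf{flattening} of $\Lambda$ consists of a stacky fan $\Lambda'$ on $N[n]\times N$ subdividing $\Lambda$ and a stacky fan $\Pi'$ on $N[n]$, for which $\pi\colon\Lambda'\to\Pi'$ is weakly semistable. It is \textbf{terminal} if, for every flattening $\Lambda''\to\Pi''$, the identity maps are maps of stacky fans $\Lambda''\to\Lambda'$ and $\Pi''\to\Pi'$.

\subsubsection{Toric stacks} Write $T_L=L\otimes\Gm$ for a lattice $L$. The toric stack of a stacky fan on $K$ is glued from the following charts. Take a sublattice $L\subseteq K$ and a subfan all of whose cones satisfy $L_\sigma=L\cap\spn\sigma$. If $X$ is the toric variety of this subfan with respect to $L$, the corresponding open substack is
\begin{equation}\label{eq: chart}
[(X\times T_K)/T_L],\qquad t\cdot(z,g)=(t^{-1}z,\,tg).
\end{equation}
When $L$ has finite index this is $[X/\ker(T_L\to T_K)]$, the usual definition \cite[Section~2.3]{Mol}. The general case follows, because enlarging $L$ to a finite-index sublattice $L\oplus C$ multiplies both $X$ and $T_L$ by $T_C$. Maps of stacky fans act on these charts factor by factor. The stack is Deligne--Mumford with dense torus $T_K$, and is proper if the fan is complete.

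For toric varieties we use the orbit--cone correspondence, under which the orbit closure of $\sigma$ is the toric variety of the star of $\sigma$. A toric morphism sends the orbit of $\sigma$ into the orbit of the smallest cone containing the image of $\sigma$, preserving distinguished points. It is proper if the support of the source fan is the preimage of the support of the target fan. See \cite[Sections~3.2--3.4]{CLS}.

\subsection{Main construction}

\begin{definition}\label{def: main} Let $\Pi_\Lambda$ be the set of cones $\rho=\rho(p)$ for $p\in V[n]$, with lattices
\[L_\rho=\{q\in\spn\rho:\ \varphi_v(q)\in N\text{ for every vertex $v$ of }\Lambda_p\}.\]
Let $\Lambda^+$ be the set of cones $\sigma=\lambda\cap\pi^{-1}(\rho)$ for $\lambda\in\Lambda$ and $\rho\in\Pi_\Lambda$, with lattices $L_\sigma=(L_\rho\times N)\cap\spn\sigma$.
\end{definition}

\begin{theorem}\label{thm: terminal} These are well-defined stacky fans, and $\Lambda^+\to\Pi_\Lambda$ is the terminal flattening.
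\end{theorem}

\begin{proof} \emph{Fans.} The cones $\rho(p)$ are finite in number and cover $V[n]$. By Lemma~\ref{lem: special}(2) their faces are again of this form. If $q$ is relatively interior to $\rho(p)\cap\rho(p')$, then $\rho(q)$ is a face of both cones, and by \eqref{eq: F} it is their intersection. So $\Pi_\Lambda$ is a complete fan, and so is the common refinement $\Lambda^+$.

\emph{Lattices.} The maps $\varphi_v$ are rational and include $\pi_1,\ldots,\pi_n$. Hence $L_\rho$ is a finite-index sublattice of $N[n]\cap\spn\rho$. By Lemma~\ref{lem: special}(1),
\begin{equation}\label{eq: integral}
L_\rho\cap\rho=\{q\in\rho:\ \text{all vertices of $\Lambda_q$ lie in $N$}\}.
\end{equation}
The condition on the right depends only on $q$, and a full-rank lattice in the span of a cone is generated by its points in the cone. So $L_\rho$ is independent of $p$ and compatible with faces. It follows that $L_\sigma$ is independent of the choice of $\rho\supseteq\pi(\sigma)$, and is also compatible with faces.

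\emph{Weak semistability.} Let $\sigma=\lambda\cap\pi^{-1}(\rho)$ and choose $p\in\pi(\sigma)^\circ$. Then $\rho(p)$ is a face of $\rho$, and it contains $\pi(\sigma)$ by \eqref{eq: F}. Thus $\pi$ sends $(\sigma,L_\sigma)$ into $(\rho(p),L_{\rho(p)})$. For any vertex $v$ of $\lambda_p$, the map $(\Id,\varphi_v)$ is a section on both cones and lattices.

\emph{Terminality.} Let $\Lambda'\to\Pi'$ be a flattening, with lattices $L'$. Fix $\rho'\in\Pi'$ and a point $p$ in its relative interior. Given a vertex $v$ of $\Lambda_p$, let $\sigma'\in\Lambda'$ be the cone with $(p,v)$ in its relative interior. Then $\sigma'\subseteq\gamma_v$, since $\Lambda'$ subdivides $\Lambda$. The cone $\pi(\sigma')\in\Pi'$ has $p$ in its relative interior, so it equals $\rho'$. Hence $\rho'\subseteq\pi(\gamma_v)$. Moreover each $q\in L'_{\rho'}$ lifts to $L'_{\sigma'}$, and the lift must be $(q,\varphi_v(q))$, so $\varphi_v(q)\in N$. As $v$ was arbitrary,
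\[\rho'\subseteq\rho(p),\qquad L'_{\rho'}\subseteq L_{\rho(p)}.\]
Finally, any cone of $\Lambda'$ with image $\rho'$ lies in some $\lambda\cap\pi^{-1}(\rho(p))$, and its lattice lies in $L_{\rho(p)}\times N$.
\end{proof}

This proves Theorem~\ref{thm: main}(1). Terminal flattenings are unique, so the toric stacks $P_\Lambda$ and $\Ycal_\Lambda$ of $\Pi_\Lambda$ and $\Lambda^+$ are the ones constructed in \cite{Nab}.

\subsection{Universal family} For the rest of this section fix $\rho=\rho(p)$. Its \textbf{rubber torus} is $T_\rho=L_\rho\otimes\Gm$. Consider the morphism of ordinary toric varieties
\[f\colon Z_\rho\to U_\rho,\]
where $U_\rho$ is given by the cone $\rho$ in the lattice $L_\rho$, and $Z_\rho$ by the fan $\{\sigma\in\Lambda^+:\pi(\sigma)\subseteq\rho\}$ in the lattice $L_\rho\times N$. This fan has support $\rho\times V$, so $f$ is proper.

The chart \eqref{eq: chart} of $\Ycal_\Lambda$ is the quotient of $Z_\rho\times T[n]\times T$ by $T_\rho\times T$. We cancel the factor $T$ using $(z,g,s)\mapsto((1,s)z,g)$. Over the chart of $\rho$, the morphism $\Ycal_\Lambda\to P_\Lambda$ then becomes
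\begin{equation}\label{eq: model}
[(Z_\rho\times T[n])/T_\rho]\longrightarrow[(U_\rho\times T[n])/T_\rho],\qquad t\cdot(z,g)=((t^{-1},1)z,\,tg).
\end{equation}
Its pullback to the smooth cover $U_\rho\times T[n]$ is $f\times\Id$. In particular it is representable and proper, and its flatness and its fibres may be studied on $f$.

\begin{proposition}\label{prop: flat} The morphism $f$ is flat, with reduced fibres of pure dimension $d$.
\end{proposition}

\begin{proof} By Lemma~\ref{lem: special}, $Z_\rho$ is covered by the affine charts of the cones $\lambda\cap\pi^{-1}(\rho)$ with $\lambda_p\neq\emptyset$. A character $(\ell,m)\in L_\rho^*\times M$ is regular on such a chart if and only if
\[\ell(q)+m(y)\geq0\qquad\text{for all $q\in\rho$ and $y\in\lambda_q$}.\]
This forces $m\in\lambda_0^\vee$. For such $m$, put $h_m(q)=\min_{\lambda_q}m$. Lemma~\ref{lem: min} gives $h_m=m\circ\varphi_v$ on $\rho$ for some vertex $v$, so $h_m\in L_\rho^*$. The condition for regularity is thus $\ell+h_m\in\rho^\vee$, and the coordinate ring of the chart is
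\[\bigoplus_{m\in\lambda_0^\vee\cap M}k[U_\rho]\cdot e_m,\qquad e_m=\chi^{(-h_m,m)}.\]
This module is free. So $f$ is a flat morphism of irreducible varieties, and its fibres have pure dimension $\dim Z_\rho-\dim U_\rho=d$.

On this chart the ring of any geometric fibre is $M$-graded with basis $(e_m)$. We have $e_m^j=e_{jm}\neq0$ for $j\geq1$, because $h_{jm}=jh_m$. Taking leading terms for a lexicographic order on $M$ shows that no nonzero element is nilpotent.
\end{proof}

For a vertex $v$ of $\Lambda_p$, put $\sigma_v=\gamma_v\cap\pi^{-1}(\rho)\in\Lambda^+$. The pair $(\sigma_v,L_{\sigma_v})$ is the graph of $\varphi_v$ over $(\rho,L_\rho)$. Taking $v=v_i$ shows that $p_i\colon\Pi_\Lambda\to\Lambda^+$ is weakly semistable. It induces a section $x_i\colon P_\Lambda\to\Ycal_\Lambda$, and Theorem~\ref{thm: main}(2) is proved.

\subsection{Expansion geometry} Let $o\in U_\rho$ be the torus-fixed point. In \eqref{eq: model} the stratum $P_{\Lambda,\rho}$ is the quotient of $\{o\}\times T[n]$, and the fibre over its distinguished point $(o,1)$ is $Y_\rho=f^{-1}(o)$.

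This fibre is reduced, and is the union of the orbits of those $\sigma\in\Lambda^+$ with $\pi(\sigma)=\rho$. These are the cones whose relative interior meets $\{p\}\times V$, and slicing at $p$ identifies them with the polyhedra of $\Lambda_p$, preserving inclusions. The components of $Y_\rho$ are therefore the orbit closures $Y_v$ of the cones $\sigma_v$.

The surjection
\begin{equation}\label{eq: quotient}
L_\rho\times N\to N,\qquad(q,y)\mapsto y-\varphi_v(q)
\end{equation}
has kernel $L_{\sigma_v}$, so it identifies the dense torus $T_v\subseteq Y_v$ with $T$. By Lemma~\ref{lem: min} it maps each cone $\lambda\cap\pi^{-1}(\rho)$ containing $\sigma_v$ onto the tangent cone $\R_{\geq0}(\lambda_p-v)$. This proves Theorem~\ref{thm: main}(3).

\subsection{Rubber action and strata} The subscheme $Y_\rho\subseteq Z_\rho$ is invariant under $T_\rho\times T$. Let $t\in T_\rho$ act on it as $(t^{-1},1)$, exactly as in \eqref{eq: model}. By \eqref{eq: quotient}, $t$ acts on $Y_v$ as the element $\varphi_v(t)\in T$. This is the property which defines the \textbf{rubber action} in \cite[Section~2.5]{Nab}. The next statement completes the proof of Theorem~\ref{thm: main}.

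\begin{theorem}\label{thm: strata} The restriction of $\Ycal_\Lambda\to P_\Lambda$ to the stratum $P_{\Lambda,\rho}$ is the projection
\[[(Y_\rho\times T_{v_1}\times\cdots\times T_{v_n})/T_\rho]\longrightarrow[(T_{v_1}\times\cdots\times T_{v_n})/T_\rho],\]
with the rubber action on every factor. Over $(g_1,\ldots,g_n)$ the section $x_i$ takes the value $g_i\in T_{v_i}\subseteq Y_\rho$, where $g_0=1$.
\end{theorem}

\begin{proof} The inclusion $L_\rho\subseteq N[n]$ has components $\pi_i=\varphi_{v_i}$. Hence $T[n]=T_{v_1}\times\cdots\times T_{v_n}$ as varieties with $T_\rho$-action, and restricting \eqref{eq: model} to $o$ gives the first claim.

Let $s_i\colon U_\rho\to Z_\rho$ be the toric morphism induced by $p_i$. In the charts \eqref{eq: chart} the section $x_i$ is $(u,g)\mapsto(s_i(u),g,g_i)$, so in \eqref{eq: model} it is $(u,g)\mapsto((1,g_i)s_i(u),g)$. Since $p_i(\rho)=\sigma_{v_i}$, the point $s_i(o)$ is the identity of $T_{v_i}$. By \eqref{eq: quotient}, its translate $(1,g_i)s_i(o)$ is $g_i\in T_{v_i}$.
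\end{proof}

\begin{example} The stacky example of \cite[Section~2.5]{Nab} has $d=n=1$, with vertices $0$, $a/2$, $a$ over $a\in\R$. On either ray \eqref{eq: integral} gives $L_\rho=2\Z$. The rubber torus acts on $T_{v_1}$ with weight $2$, so both boundary points have isotropy $\mu_2$.
\end{example}

\section{Dimension one: permutahedral variety}\label{sec: one}

\noindent The scaffolds in this section and the next are obtained by \textbf{comparing} a list of pairs of functions. By this we mean that the smallest cone containing a given point is cut out by those weak inequalities, between the two members of a pair, which hold at that point. The inequalities for $\pi(\gamma_v)$ are then found by substituting the position of $v$.

Let $d=1$, with coordinates $x$ on $V$ and $a_1,\ldots,a_n$ on $V[n]$, and put $a_0=0$. The minimal scaffold $\Lambda_{\min}$ compares the pairs $(x,a_j)$ for $0\leq j\leq n$. The permutahedral fan $\Sigma_n$ compares the pairs $(a_i,a_j)$.

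\begin{proposition}[{\cite[Section~3]{Nab}}] We have $\Pi_{\Lambda_{\min}}=\Sigma_n$, with trivial stacky structure.
\end{proposition}

\begin{proof} The vertices are $x=a_i$, and substitution produces exactly the pairs $(a_i,a_j)$. Apply \eqref{eq: rho} and \eqref{eq: integral}.
\end{proof}

\section{Dimension two: bipermutahedral variety}\label{sec: two}

\noindent Let $d=2$, with coordinates $(x,y)$ on $V$. Write $\pi_i=(a_i,b_i)$ for $0\leq i\leq n$.

\subsection{Square of the permutahedral fan} The scaffold $\Lambda_S$ of \cite[Section~4.2]{Nab} compares the pairs $(x,a_j)$ and $(y,b_j)$. Its vertices are the points $(a_i,b_l)$. Substitution gives $\Pi_{\Lambda_S}=\Sigma_n\times\Sigma_n$, and the stacky structure is trivial by \eqref{eq: integral}.

\subsection{Bipermutahedral fan} Put
\[c=\min_i(a_i+b_i),\qquad b_j'=c-b_j,\qquad y'=c-y.\]
The scaffold $\Lambda_B$ of \cite[Section~4.3]{Nab} subdivides $\Lambda_S$ according to which indices attain $c$, and along the antidiagonal $x+y=c$. In other words it compares the pairs
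\begin{equation}\label{eq: pairs}
(x,a_j),\qquad(y',b_j'),\qquad(a_j,b_j'),\qquad(x,y').
\end{equation}

Project each point $(a_j,b_j)$ vertically and horizontally onto the antidiagonal, and label both images by $j$. The ordered list of labels along this line, with ties recorded, is the \textbf{bisequence} of the configuration. The loci of constant bisequence are the relative interiors of the cones of the bipermutahedral fan $\Sigma_{n,n}$ \cite[Section~2.4]{ADH}. The two images of the $j$th point have $x$-coordinates $a_j\geq b_j'$. A bisequence is therefore equivalent to the total preorder of the numbers
\begin{equation}\label{eq: numbers}
a_0,\ldots,a_n,\ b_0',\ldots,b_n'.
\end{equation}

\begin{theorem}[{\cite[Section~4.3]{Nab}}] We have $\Pi_{\Lambda_B}=\Sigma_{n,n}$, with trivial stacky structure.
\end{theorem}

\begin{proof} The vertices are the crossings of the lines $x=a_i$, $y'=b_l'$ and $x=y'$, namely
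\[(x,y')=(a_i,b_l'),\quad(a_i,a_i),\quad(b_l',b_l').\]
Substituting these into \eqref{eq: pairs} produces only pairs from the list \eqref{eq: numbers}. It produces all such pairs, since for each $z$ in the list the vertex $(z,z)$ compares $z$ with every member. By \eqref{eq: rho}, the cone $\rho(p)$ is cut out by the weak inequalities among \eqref{eq: numbers} which hold at $p$. So $\rho(p)=\rho(q)$ precisely when $p$ and $q$ have the same bisequence. All vertices are integral when $p$ is, so the stacky structure is trivial by \eqref{eq: integral}.
\end{proof}

\begin{remark} Deleting the pair $(x,y')$ from \eqref{eq: pairs} leaves a refinement of $\Lambda_S$, and hence a scaffold, whose vertices are $(x,y')=(a_i,b_l')$. Substitution now records the order of the $a_j$, the order of the $b_j$, and the set of indices attaining $c$. This is the harmonic fan, so the question in \cite[Section~4.4]{Nab}, read literally, has a positive answer. The slices of this scaffold are, however, the same as those of $\Lambda_S$.
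\end{remark}

\end{document}
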